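# A short proof of the dispersive estimates for the multi-dimensional Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the sharp $L^p$–$L^q$ estimates of Serre and Silvestre, in every dimension and for all $1\le p\le q\le\infty$. It uses only Kruzhkov's entropy inequalities and the Plancherel identity for a Newtonian potential. We also prove their $L^p$ well-posedness theorem directly. The same argument reaches the endpoint decay exponent for general nondegenerate fluxes, which Silvestre had left open.

## 1. Introduction

Consider the equation
$$
\partial_tu+\sum_{k=1}^n\partial_{y_k}\frac{u^{k+1}}{k+1}=0,\qquad t>0,\quad y\in\mathbb R^n. \tag{1}
$$
For bounded data $u_0$, let $u(t)=S_tu_0$ be Kruzhkov's entropy solution. Put $d=n+1$ and $N=n(n+1)/2$. The following are the two main results of Serre and Silvestre [SS, Theorems 1.1 and 1.2].

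**Theorem 1.** *Let $1\le p<\infty$, $p\le q\le\infty$ and $u_0\in L^p\cap L^\infty(\mathbb R^n)$. Then, for all $t>0$,*
$$
\|u(t)\|_q\le C\,t^{-\beta}\|u_0\|_p^{\alpha},\qquad
\alpha=\frac{1+N/q}{1+N/p},\quad \beta=\frac{n(1-p/q)}{p+N}, \tag{2}
$$
*where $C$ depends only on $n$.*

These are the exponents $\alpha(p,q)$ and $\beta(p,q)$ of [SS], rewritten using $dn=2N$. The remaining case $p=q=\infty$ is the maximum principle.

**Theorem 2.** *Let $1\le p<\infty$. Each $S_t$ extends uniquely from $L^1\cap L^\infty$ to a continuous map $L^p\to L^p$, and these maps form a continuous semigroup. For every $u_0\in L^p$, the function $u(t)=S_tu_0$ satisfies (2) and is an entropy solution of the Cauchy problem. In particular, its flux is locally integrable up to $t=0$.*

### Previous proofs

For $n=1$ the estimates are classical. For $n\ge2$, I know of two proofs.

* **Serre and Silvestre** [SS], extending [Se2], start from compensated integrability [Se1], a determinant inequality proved through the Monge–Ampère equation and optimal transport. They derive a Strichartz inequality and balance it by scaling. A differential inequality turns it into decay for one exponent $q$, and a De Giorgi iteration then reaches $q=\infty$.
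* **Silvestre** [Si2] obtains the case $p=1$ by iterating the non-sharp estimate of [Si1, Theorem 1.5]. This last step is short. The estimate it iterates rests on a kinetic formulation for subsolutions, an $L^r$ velocity averaging lemma, fractional Sobolev embedding and a De Giorgi iteration.

### What is new

The main contribution is the proof of Theorem 1 in Sections 2 and 3. It uses neither compensated integrability nor velocity averaging, and it imports nothing about conservation laws beyond Kruzhkov's theory.

The idea is to choose $d$ entropies whose space-time fluxes form the **identity matrix** where $u>1$ and **vanish** where $u\le0$. Testing once against the Newtonian field of the set $\{u>1\}$ gives
$$
|\{u>1\}|\le C\,|\{0<u\le1\}|+C\Big(\int (u_0)_+\Big)^{1+1/n}.
$$
Integrating this over levels and summing a geometric series gives the sharp $L^\infty$ bound. The constant is independent of $p$ and $q$.

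Section 4 proves Theorem 2. Section 5 extends Theorem 1 to other fluxes. Neither section is needed for Theorem 1.

Several ingredients have precedents. Matrices of entropy fluxes and the affine symmetry of (1) are used in [Se2, SS]. Superposing Kruzhkov's entropies underlies the kinetic formulation [LPT]. Inverting the Laplacian for a matrix field close to a multiple of the identity is familiar from geometric measure theory [A, DR, BW]. We also use Widman's hole-filling trick [W], and the idea of raising the level step by step is De Giorgi's [DG].

### Standard facts

We use the following properties of bounded entropy solutions; see [K] or [D, Chapter VI].

* They form a semigroup, obey the maximum principle, and belong to $C([0,\infty);L^1_{\rm loc})$. For integrable data they belong to $C([0,\infty);L^1)$.
* The integrals $\int(u(t)-\ell)_+\,dy$ and $\int(|u(t)|-L)_+^p\,dy$ are nonincreasing in $t$, for $\ell\in\mathbb R$, $L\ge0$ and $p\ge1$.
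* (Used only in Section 4.) If $|a|,|b|\le L$, there is a speed $c_L$ such that, for every ball,
$$
\|S_ta-S_tb\|_{L^1(B(z,R))}\le\|a-b\|_{L^1(B(z,R+c_Lt))}. \tag{3}
$$

## 2. A level-set inequality

Let $u$ be a bounded entropy solution of (1). Fix $T>0$, and write $x=(t,y)\in\mathbb R^d$ and $\Omega=(0,T)\times\mathbb R^n$. Define
$$
m(t,\ell)=\int_{\mathbb R^n}(u(t,y)-\ell)_+\,dy,\qquad V(\ell)=|\{x\in\Omega:u(x)>\ell\}|.
$$
The function $m$ is nonincreasing in both variables. In Sections 2 and 3, all constants depend only on $n$.

Let $A(s)=(1,s,\dots,s^n)^{\mathsf T}$. The space-time flux of the entropy $(u-\ell)_+$ is
$$
J_\ell=\mathbf 1_{\{u>\ell\}}\int_\ell^uA(s)\,ds,
$$
and the entropy inequality reads $\operatorname{div}_xJ_\ell\le0$.

Suppose that $m(0,\ell)<\infty$. Then $J_\ell\in L^1(\Omega)$, because $u$ is bounded. By a cutoff, we may therefore test with any smooth $\varphi\ge0$ that is bounded and has bounded gradient:
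$$
\int_\Omega J_\ell\cdot\nabla\varphi\ \ge\ \Big[\int(u-\ell)_+\,\varphi\,dy\Big]_{t=0}^{t=T}\ \ge\ -m(0,\ell)\,\|\varphi\|_\infty .
$$
For $\varphi$ of either sign, apply this to $\|\varphi\|_\infty\pm\varphi$ to get
$$
\Big|\int_\Omega J_\ell\cdot\nabla\varphi\Big|\le2\,m(0,\ell)\,\|\varphi\|_\infty . \tag{4}
$$

**Lemma.** *Let $\kappa=(N+1)/n$. There is $\theta\in(0,1)$, depending only on $n$, such that for all $\ell\in\mathbb R$ and $h>0$,*
$$
V(\ell+h)\le\theta\,V(\ell)+h^{-1-\kappa}\,m(0,\ell)^{1+1/n}. \tag{5}
$$

*Proof.* We may assume that the right side is finite. First take $\ell=0$ and $h=1$, and put
$$
M=m(0,0),\qquad E=\Omega\cap\{u>1\},\qquad B=\Omega\cap\{0<u\le1\}.
$$

**Step 1: the entropies.** Let $\omega(s)=6s(1-s)$ on $[0,1]$ and $\omega=0$ elsewhere. The Gram matrix $G=\int\omega AA^{\mathsf T}ds$ is invertible, since $1,s,\dots,s^n$ are linearly independent. Set
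$$
\psi=\omega\,G^{-1}A,\qquad Q(r)=\int_{-\infty}^r\psi(s)A(s)^{\mathsf T}\,ds .
$$
Then $Q$ is bounded, $Q(r)=0$ for $r\le0$, and $Q(r)=\mathrm{Id}$ for $r\ge1$.

By Fubini's theorem, the $i$-th row of $Q(u)$ is $\int_0^1\psi_i'(s)J_s\,ds$. Since $m(0,s)\le M$ for $s\ge0$, inequality (4) gives
$$
\Big|\int_\Omega Q(u):DX\Big|\le CM\|X\|_\infty \tag{6}
$$
for every smooth bounded vector field $X$ with bounded gradient. Here $Q:DX=\sum_{i,j}Q_{ij}\partial_jX_i$.

**Step 2: the test field.** For $g\in C_c^\infty(\mathbb R^d)$ with $0\le g\le1$, let
$$
X=\nabla\Delta^{-1}g=\frac{x}{|\mathbb S^{d-1}|\,|x|^d}*g .
$$
This field is smooth and has bounded gradient. It satisfies
$$
\operatorname{div}X=g,\qquad \|DX\|_2=\|g\|_2,\qquad \|X\|_\infty\le2\|g\|_1^{1/d}.
$$
The second identity is Plancherel's theorem. For the last bound, splitting the convolution at radius $r$ gives $|X|\le r+r^{1-d}\|g\|_1$, and we take $r=\|g\|_1^{1/d}$.

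Since $Q(u)=\mathrm{Id}$ on $E$ and $Q(u)=0$ outside $E\cup B$, (6) and the Cauchy–Schwarz inequality give
$$
\int_Eg=\int_\Omega Q(u):DX-\int_BQ(u):DX\le CM\|g\|_1^{1/d}+C|B|^{1/2}\|g\|_2 .
$$
Let $g\to\mathbf 1_E$ in $L^1$, and hence in $L^2$. We obtain
$$
|E|\le CM|E|^{1/d}+C|B|^{1/2}|E|^{1/2}.
$$
One of the two terms on the right is at least $|E|/2$, so
$$
|E|\le C_0\big(M^{1+1/n}+|B|\big).
$$
Now $|E|=V(1)$ and $|B|=V(0)-V(1)$. With $\theta=C_0/(1+C_0)$, it follows that
$$
V(1)\le\theta V(0)+M^{1+1/n}. \tag{7}
$$

**Step 3: general $\ell$ and $h$.** By the binomial formula, there is a lower triangular matrix $P$, with diagonal $1,h^{-1},\dots,h^{-n}$, such that $PA(\ell+hs)=A(s)$. Define
$$
\tilde u(Px)=\frac{u(x)-\ell}{h}.
$$
This is again an entropy solution of (1). Indeed, entropy fluxes transform as $\tilde J_s(Px)=h^{-1}PJ_{\ell+hs}(x)$, which preserves the sign of the divergence.

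The map $P$ leaves $t$ unchanged and multiplies volumes in each time slice by $\det P$. Applying (7) to $\tilde u$ and dividing by $\det P$ gives
$$
V(\ell+h)\le\theta V(\ell)+(\det P)^{1/n}\Big(\frac{m(0,\ell)}h\Big)^{1+1/n}. \tag{8}
$$
Since $\det P=h^{-N}$, this is (5). $\square$

## 3. Proof of Theorem 1

**Integrating over levels.** Let $\lambda=\sqrt\theta$. Fix $\ell\ge0$ with $M=m(0,\ell)<\infty$. For $r>0$, apply (5) between the levels $\ell+\lambda r$ and $\ell+r$:
$$
V(\ell+r)\le\lambda^2V(\ell+\lambda r)+Cr^{-1-\kappa}M^{1+1/n}.
$$
Integrate over $r>h$. Since $\int_a^\infty V=\int_0^Tm(t,a)\,dt$ lies between $T\,m(T,a)$ and $T\,m(0,a)$, we get
$$
T\,m(T,\ell+h)\le\lambda TM+C_1h^{-\kappa}M^{1+1/n}.
$$
Equivalently,
$$
m(T,\ell+h)\le\Big[\lambda+C_1\Big(\frac{M}{T^nh^{N+1}}\Big)^{1/n}\Big]M. \tag{9}
$$

**A geometric series.** Since $\lambda<1$, we can fix $\varepsilon,\rho\in(0,1)$ with $\lambda+C_1\varepsilon^{1/n}\le\rho^{\,n+N+1}$. Apply (9) to the solution restarted at a time $\tau\ge0$. For all $T,h>0$,
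$$
m(\tau,\ell)\le\varepsilon T^nh^{N+1}\quad\Longrightarrow\quad m(\tau+T,\ell+h)\le\varepsilon(\rho T)^n(\rho h)^{N+1}.
$$
The conclusion has the same form as the hypothesis, with $(T,h)$ replaced by $(\rho T,\rho h)$. We may therefore repeat it indefinitely, and the bounds tend to zero.

Given $t,h>0$, use the successive steps $(1-\rho)\rho^j(t,h)$ for $j=0,1,\dots$, whose sum is $(t,h)$. As $m$ is nonincreasing in both variables, we conclude, with $c=\varepsilon(1-\rho)^{n+N+1}$, that
$$
m(0,\ell)\le c\,t^nh^{N+1}\quad\Longrightarrow\quad m(t,\ell+h)=0. \tag{10}
$$

**Conclusion.** Let $u_0\in L^p\cap L^\infty$ be nonzero, and define $h$ by $c\,t^nh^{p+N}=\|u_0\|_p^p$. Then
$$
m(0,h)\le h^{1-p}\|u_0\|_p^p=c\,t^nh^{N+1},
$$
so (10) gives $u(t)\le2h$ almost everywhere. The same bound holds for the reflected entropy solution $-u(t,-y_1,y_2,\dots,(-1)^ny_n)$. Hence
$$
\|u(t)\|_\infty\le2h\le\frac2c\,\big(t^{-n}\|u_0\|_p^p\big)^{1/(p+N)}.
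$$
Inserting this into $\|u(t)\|_q\le\|u_0\|_p^{p/q}\|u(t)\|_\infty^{1-p/q}$ gives (2). $\square$

## 4. Proof of Theorem 2

Let $a_j\in L^1\cap L^\infty$ converge to $u_0$ in $L^p$, and put $u_j(t)=S_ta_j$. Convergence in $L^p$ implies that, as $L,R\to\infty$,
$$
e(L):=\sup_j\int_{\{|a_j|>L\}}|a_j|^p\to0,\qquad \sup_j\int_{\{|y|>R\}}|a_j|^p\to0 .
$$

**The semigroup.** Let $b_j=\max(-L,\min(a_j,L))$. For real numbers $z,w$ with $|w|\le L$, separating the cases $|z|\le3L$ and $|z|>3L$ gives
$$
|z-w|^p\le(4L)^{p-1}|z-w|+2^p(|z|-L)_+^p .
$$
By $L^1$ contraction and the decay of $\int(|u_j|-L)_+^p$, it follows that
$$
\|S_ta_j-S_tb_j\|_p^p\le(4^{p-1}+2^p)\,e(L).
$$
Now let $t\le T$ and $r=c_LT$. By (3),
$$
\int_{|y|<R+r}|S_tb_i-S_tb_j|^p\le(2L)^{p-1}\int_{|y|<R+2r}|a_i-a_j| .
$$
Also by (3), $S_tb_j=S_t(b_j\mathbf 1_{\{|y|>R\}})$ on $\{|y|>R+r\}$. Therefore
$$
\int_{|y|>R+r}|S_tb_j|^p\le\int_{|y|>R}|a_j|^p .
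$$
Choose $L$ large, then $R$ large, then $i,j$ large. These three bounds show that $(u_j)$ is Cauchy in $C([0,T];L^p)$.

Thus the solution map sends $L^p$-Cauchy sequences to Cauchy sequences. It therefore extends uniquely to a continuous map $L^p\to C([0,T];L^p)$, for every $T$. The semigroup law passes to the limit $u=\lim u_j$ by continuity, and (2) passes to the limit by lower semicontinuity of the norms.

**The equation up to $t=0$.** Apply (4) to $u_j$, with $\ell=L\ge1$ and $\varphi=\arctan y_k$:
$$
\int_{\Omega\cap\{u_j>L\}}\frac{u_j^{k+1}-L^{k+1}}{(k+1)(1+y_k^2)}\,dx\le\pi\int(a_j-L)_+\le\pi\,e(L).
$$
Together with the same bound for the reflected solution, this gives
$$
\sup_j\int_{\Omega\cap\{|u_j|>2L\}}\frac{|u_j|^{k+1}}{1+y_k^2}\,dx\le C\,e(L)\longrightarrow0\qquad(L\to\infty).
$$
So the fluxes $u_j^{k+1}/(k+1)$ are uniformly integrable on bounded subsets of $[0,\infty)\times\mathbb R^n$. The same then holds for the Kruzhkov fluxes $\operatorname{sgn}(u_j-a)(u_j^{k+1}-a^{k+1})/(k+1)$, for each $a\in\mathbb R$.

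All of these are continuous functions of $u_j$. By Vitali's theorem they converge in $L^1_{\rm loc}([0,\infty)\times\mathbb R^n)$ to the corresponding functions of $u$. Hence the weak formulation and the entropy inequalities, including their initial terms, pass to the limit. $\square$

## 5. Other fluxes

The same proof applies to $\partial_tu+\operatorname{div}_yf(u)=0$ in the following cases.

**Theorem 3.** *Estimate (2) holds for all $1\le p<\infty$, $p\le q\le\infty$ and $u_0\in L^p\cap L^\infty$, with $N$ as specified below.*

*(a) The flux is $f_i(s)=s^{k_i+1}/(k_i+1)$ with integers $0<k_1<\dots<k_n$. Here $N=k_1+\dots+k_n$, and $C$ depends only on the $k_i$.*

*(b) The data take values in a compact interval $I\ni0$, the flux is of class $C^{\nu+1}$, and $f''(s),\dots,f^{(\nu+1)}(s)$ span $\mathbb R^n$ for every $s\in I$. Here $N=\nu+(\nu-1)+\dots+(\nu-n+1)$, and $C$ depends only on $f$, $\nu$ and $I$.*

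Part (a) removes the restrictions $q<\infty$ and $p\ge nk_n-2N$ from [SS, Theorem 5.1]. An $L^1$–$L^\infty$ bound for monomial fluxes was anticipated in a remark in [Si2].

In the setting of (b), [Si1, Theorem 1.5] gives $\|u(t)\|_\infty\le C(t^{-n}\|u_0\|_1)^\gamma$ for $0<\gamma<\gamma_0=1/(1+N)$. The note [Si2] asks whether $\gamma=\gamma_0$ can be reached. Part (b) shows that it can.

*Proof.* Set $I=\mathbb R$ in case (a). Write
$$
A=(1,f'),\qquad A_{\ell,h}(s)=A(\ell+hs),\qquad G_{\ell,h}=\int\omega\,A_{\ell,h}A_{\ell,h}^{\mathsf T}\,ds .
$$
We claim that there is a constant $\Lambda$ such that, whenever $\ell\ge0$ and $[\ell,\ell+h]\subset I$,
$$
\|\xi\cdot A_{\ell,h}\|_{C^1[0,1]}^2\le\Lambda\,\xi^{\mathsf T}G_{\ell,h}\,\xi\quad(\xi\in\mathbb R^d),\qquad \det G_{\ell,h}\ge\Lambda^{-1}h^{2N}. \tag{11}
$$

Assume (11). Gram–Schmidt gives a lower triangular matrix $P$, with positive diagonal and first row $(1,0,\dots,0)$, such that $PG_{\ell,h}P^{\mathsf T}=\mathrm{Id}$. Use this $P$ in Step 3 of the Lemma. Then $\tilde u$ solves the conservation law associated with $\tilde A=PA_{\ell,h}$. The Gram matrix of $\tilde A$ is the identity, and its components have $C^1[0,1]$ norm at most $\Lambda^{1/2}$.

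The constants in Steps 1 and 2 depend only on $n$ and on bounds for $\tilde A$ and $\psi'=(\omega\tilde A)'$ on $[0,1]$. So (8) holds with $\theta=\theta(n,\Lambda)$ and $\det P\le\Lambda^{1/2}h^{-N}$. If instead $\ell\ge0$ and $\ell+h\notin I$, then $V(\ell+h)=0$.

Thus (5) holds for all $\ell\ge0$ and $h>0$, with a constant factor in its last term, and Section 3 applies. For the lower bound on $u$, use that $-u$ solves the law with flux $-f(-s)$. Up to reflections of the coordinates, this flux satisfies the same hypotheses on $-I$. It remains to check (11).

*Case (a).* The first inequality is the equivalence of norms on polynomials of degree at most $k_n$. For the second, put $k_0=0$. The integral form of the Cauchy–Binet formula gives
$$
\det G_{\ell,h}=\frac1{d!}\int_{[0,1]^d}\Big(\det\big[(\ell+hs_j)^{k_i}\big]_{i,j=0}^n\Big)^2\prod_{j=0}^n\omega(s_j)\,ds_j .
$$
The determinant $\det[z_j^{k_i}]$ is the Vandermonde determinant of the $z_j$ times a Schur polynomial, which has nonnegative coefficients [M, I.3 and I.5]. So the integrand is nondecreasing in $\ell\ge0$. Hence $\det G_{\ell,h}\ge\det G_{0,h}=h^{2N}\det G_{0,1}$, and $\det G_{0,1}>0$.

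*Case (b).* Let
$$
H=\sum_{j=0}^\nu h^{2j}A^{(j)}(\ell)A^{(j)}(\ell)^{\mathsf T}.
$$
By the spanning hypothesis and compactness, $\xi^{\mathsf T}H\xi\gtrsim h^{2\nu}|\xi|^2$ for $h\le1$. In $C^1[0,1]$, the function $\xi\cdot A_{\ell,h}$ differs from its Taylor polynomial of degree $\nu$ by $o(h^\nu)|\xi|$, uniformly in $\ell$.

By equivalence of norms on polynomials, there is therefore $h_0\in(0,1]$ such that both $\|\xi\cdot A_{\ell,h}\|_{C^1}^2$ and $\xi^{\mathsf T}G_{\ell,h}\xi$ are comparable to $\xi^{\mathsf T}H\xi$ for $h\le h_0$. This gives the first inequality in (11). It also gives, by Cauchy–Binet,
$$
\det G_{\ell,h}\gtrsim\det H=\sum_{1\le j_1<\dots<j_n\le\nu}h^{2(j_1+\dots+j_n)}\det\big(f^{(j_1+1)}(\ell),\dots,f^{(j_n+1)}(\ell)\big)^2\gtrsim h^{2N}.
$$
In the last step, each $j_1+\dots+j_n$ is at most $N$, and the sum of the squared determinants is bounded below on $I$.

For $h\ge h_0$, the pairs $(\ell,h)$ range over a compact set. On it $G_{\ell,h}$ is continuous and positive definite, because $\xi\cdot A$ cannot vanish on an interval when $\xi\ne0$. So (11) holds there too. $\square$
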